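\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak A}
\newcommand{\fb}{\mathfrak B}
\newcommand{\fc}{\mathfrak C}
\newcommand{\fd}{\mathfrak D}
\newcommand{\fe}{\mathfrak E}
\newcommand{\ii}{\mathfrak I}
\newcommand{\fj}{\mathfrak J}
\newcommand{\fs}{\mathfrak S}
\newcommand{\fl}{\mathfrak L}
\newcommand{\zf}{\mathrm{ZF}}
\newcommand{\zfc}{\mathrm{ZFC}}
\newcommand{\ufl}{\mathrm{UL}}
\newcommand{\ac}{\mathrm{AC}}
\newcommand{\np}{\mathbf{NP}}
\newcommand{\pcsp}{\operatorname{PCSP}}
\newcommand{\stab}{\operatorname{Stab}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ran}{\operatorname{ran}}
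\newcommand{\cond}[1]{\langle #1\rangle}

\begin{document}

\title{Hard promise CSPs with weak compactness principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For finite structures $\fa\to\fb$, the principle $K_{(\fa,\fb)}$ says that a structure maps homomorphically to $\fb$ whenever its finite substructures map to $\fa$. Bodor asked whether $\np$-hardness of $\pcsp(\fa,\fb)$ makes this principle equivalent to the ultrafilter lemma over $\zf$.

We show that it does not. In a single model of $\zf$ without the ultrafilter lemma, \emph{every} finite promise CSP is log-space equivalent to one whose compactness principle holds. We also show that equivalence to the ultrafilter lemma is undecidable, even among $\np$-hard templates. Our models come from a transfer theorem: every permutation model with finite supports satisfies the same promise compactness principles as some model of $\zf$.
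\end{abstract}

\maketitle

\section{Introduction}

A \emph{promise template} is a pair $(\fa,\fb)$ of finite relational structures with a homomorphism $\fa\to\fb$. Call a structure \emph{finitely $\fa$-solvable} if each of its finite substructures has a homomorphism to $\fa$. The \emph{compactness principle} $K_{(\fa,\fb)}$ is the following statement.
\begin{itemize}
\item \emph{Every finitely $\fa$-solvable structure has a homomorphism to $\fb$.}
\end{itemize}
We abbreviate $K_{(\fa,\fa)}$ to $K_\fa$. All these principles follow from the ultrafilter lemma ($\ufl$). L\"auchli~\cite{Lau} showed that $K_{K_3}$, compactness for 3-colourings of graphs, is equivalent to $\ufl$ over $\zf$.

\subsection{Complexity and compactness}

The problem $\pcsp(\fa,\fb)$ asks to tell the finite structures that map to $\fa$ from those that do not map to $\fb$. The case $\fa=\fb$ is the constraint satisfaction problem (CSP) of $\fa$. A finite structure is \emph{omniexpressive} if it pp-constructs $K_3$. Its CSP is then $\np$-complete, and by Bulatov~\cite{Bul} and Zhuk~\cite{Zhu} all other finite CSPs are in $\mathbf P$. Extending work of Rorabaugh, Tardif and Wehlau~\cite{RTW}, K\'atay, T\'oth and Vidny\'anszky found the same dividing line in set theory.

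\begin{theorem}[\cite{KTV}]\label{thm:ktv}
If $\fe$ is omniexpressive, then $K_\fe$ is equivalent to $\ufl$ over $\zf$. In some model of $\zf$, the principle $K_\fe$ holds exactly for the finite structures $\fe$ that are not omniexpressive.
\end{theorem}

\subsection{Promise compactness}

Tardif~\cite{Tar} suggested that this correspondence might extend to promise problems. Bodor~\cite[Section 1.3]{Bod} asked whether $K_{(\fa,\fb)}$ is equivalent to $\ufl$ whenever $\pcsp(\fa,\fb)$ is hard. He proved the equivalence for all templates without an Ol\v s\'ak polymorphism, among them $(K_3,K_5)$. His proof turns the complexity reductions of Barto and Kozik~\cite{BK22} into implications between compactness principles. That step uses the axiom $\ac^*(<\!\omega)$, which asserts $\ac(k)$, choice for families of $k$-element sets, for every $k$.

We answer Bodor's question in the negative. Throughout, $\zf$ is assumed to be consistent.

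\begin{theorem}\label{thm:small}
There is a promise template $(\fa,\fb)$ with $|A|=4$ and $|B|=3$ such that $\pcsp(\fa,\fb)$ is $\np$-hard, but $K_{(\fa,\fb)}$ does not imply $\ufl$, or even $\ac(2)$, over $\zf$.
\end{theorem}

Our main theorem shows that this happens at every level of complexity, and in a model where ordinary CSPs behave exactly as in Theorem~\ref{thm:ktv}. To each promise template $(\fc,\fd)$ we attach an explicit template $(\fc,\fd)^\flat$, with domains of sizes $|C|^2$ and $|D|+1$, whose PCSP is log-space equivalent to $\pcsp(\fc,\fd)$.

\begin{theorem}\label{thm:main}
There is a model of $\zf+\neg\ufl$ in which
\begin{enumerate}[(1)]
\item $K_{(\fc,\fd)^\flat}$ holds for every promise template $(\fc,\fd)$;
\item $K_\fe$ holds for every finite structure $\fe$ that is not omniexpressive;
\item $K_{(\fa,\fb)}$ holds whenever $(\fa,\fb)$ has symmetric polymorphisms of all arities.
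\end{enumerate}
\end{theorem}

So no assumption on the complexity of a PCSP, up to log-space reductions, forces its compactness principle to imply $\ufl$. The model satisfies $\ac^*(<\!\omega)$, by item (2) for directed cycles and \cite[Corollaries 2.21 and 4.3]{Bod}. Our reduction from $(\fc,\fd)$ to $(\fc,\fd)^\flat$ just passes to pairs of variables, and it is a Datalog reduction in the sense of Dalmau and Opr\v sal~\cite{DO}. Hence Bodor's result on the reductions of Barto and Kozik does not extend to Datalog reductions.

\subsection{Polymorphisms and decidability}

For a single structure $\fe$, the principle $K_\fe$ is equivalent to $\ufl$ exactly when $\fe$ has no cyclic polymorphism~\cite{KTV}, and this condition is decidable~\cite{BK12}. For promise templates there is no effective criterion at all.

\begin{theorem}\label{thm:undec}
It is undecidable whether $K_{(\fa,\fb)}$ is equivalent to $\ufl$ over $\zf$. This remains so for one fixed $\fa$, with inputs restricted to those $\fb$ for which $\pcsp(\fa,\fb)$ is $\np$-hard.
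\end{theorem}

The proof encodes tilings. The idea of doing so in a promise template is due to Larrauri~\cite{Lar}, who proved in this way that solvability by several standard algorithms is undecidable. The next result answers Questions 6.5 and 6.6 of~\cite{Bod}, which ask whether a template with cyclic polymorphisms can still yield the corresponding finite choice axioms.

\begin{theorem}\label{thm:cyc}
Some promise template has cyclic polymorphisms of all prime arities and a compactness principle equivalent to $\ufl$ over $\zf$.
\end{theorem}

\subsection{Permutation models}

Compactness principles are easiest to separate in permutation models, which contain atoms. Particular separations were carried over to $\zf$ in \cite{KTV,LSSTZ}, and Pincus~\cite{Pin} proved transfer theorems for other classes of statements. Theorem~\ref{thm:transfer} below removes the atoms in general. For every permutation group it gives a model of $\zf$ with the same promise compactness principles as the finite-support permutation model of the group. Following Monro~\cite{Mon}, we force over Cohen's first model. The ultrafilter lemma fails after this forcing in our applications, but it holds in Cohen's model, where we apply it to names.

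\subsection*{Outline of the paper}

Section~\ref{sec:pre} collects the results we quote, and Section~\ref{sec:transfer} proves the transfer theorem. Section~\ref{sec:flat} introduces the templates $(\fc,\fd)^\flat$ and proves Theorems~\ref{thm:small} and~\ref{thm:cyc}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:model} and Theorem~\ref{thm:undec} in Section~\ref{sec:undec}. Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:pre}

Structures are written in Fraktur and their domains in the matching Latin letters. Templates have finite signatures and nonempty domains. We write $H_2$ for $\{0,1\}$ with the ternary not-all-equal relation. It is omniexpressive. Unless we say otherwise, we argue in $\zfc$. In forcing arguments $V$ is a countable transitive model of $\zfc$, and relative consistency follows in the usual way.

\subsection{Polymorphisms}

An $n$-ary \emph{polymorphism} of $(\fa,\fb)$ is a homomorphism $\fa^n\to\fb$. It is \emph{symmetric} if it is invariant under all permutations of its arguments, and \emph{cyclic} if $n\ge2$ and it is invariant under cyclic shifts. An operation $f$ is \emph{idempotent} if $f(x,\dots,x)=x$.

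\begin{theorem}[\cite{BK12}; see also~\cite{KTV}]\label{thm:bk}
If a finite structure $\fe$ is not omniexpressive, then its core has an idempotent cyclic polymorphism of every prime arity $p>|E|$.
\end{theorem}

\subsection{Permutation groups}

Let $G$ be a group of permutations of a nonempty set $\Omega$. For finite $E\subseteq\Omega$ let $G_E$ be the pointwise stabiliser of $E$. A subgroup is \emph{open} if it contains some $G_E$.

\begin{definition}
For an open subgroup $H$, an \emph{$H$-instance} is a structure on which $H$ acts by automorphisms so that every element $z$ has an open stabiliser $\stab(z)\le H$. We call $G$ \emph{$(\fa,\fb)$-compact} if, for every open $H$, every finitely $\fa$-solvable $H$-instance has a homomorphism to $\fb$ that is invariant under some open subgroup of $H$.
\end{definition}

This is the group-theoretic form of $K_{(\fa,\fb)}$ in the finite-support permutation model of $G$; compare~\cite{KTV}. We shall use only the definition.

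\begin{lemma}\label{lem:uniform}
Let $G$ be $(\fa,\fb)$-compact and let $H$ be open. There is a finite $E$ with $G_E\le H$ such that every finitely $\fa$-solvable $H$-instance has a $G_E$-invariant homomorphism to $\fb$.
\end{lemma}

\begin{proof}
Otherwise choose a counterexample for each such $E$. The disjoint union of these instances contradicts $(\fa,\fb)$-compactness.
\end{proof}

A class of finite linearly ordered structures is \emph{Ramsey} if for any two members $\mathfrak X,\mathfrak Y$ there is a member $\mathfrak Z$ such that every 2-colouring of the copies of $\mathfrak X$ in $\mathfrak Z$ is constant inside some copy of $\mathfrak Y$. The class of all finite linearly ordered structures in a finite relational signature is Ramsey~\cite{AH,NR}. The link between this property and $\ufl$ in permutation models is due to Blass~\cite{Bla}.

\begin{theorem}[\cite{KPT,BPT}]\label{thm:kpt}
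Let $\fl$ be the Fra\"iss\'e limit of a Ramsey class of linearly ordered structures in a countable relational signature, and let $U\subseteq L$ be finite. Every continuous action of $\operatorname{Aut}(\fl)_U$ on a nonempty compact Hausdorff space has a fixed point.
\end{theorem}

\subsection{Cohen's first model}

Add Cohen reals $a_n$, $n\in\omega$, to $V$, and put $\Lambda=\{a_n:n\in\omega\}$. Permutations of $\omega$ act on names. A finite set $e\subseteq\omega$ \emph{supports} a name if every permutation fixing $e$ pointwise fixes the name. Cohen's first model $M$ consists of the values of the hereditarily finitely supported names. We use two facts about it.
\begin{enumerate}[(i)]
\item $M$ satisfies $\zf+\ufl$ (Halpern and L\'evy~\cite{HL}).
\item For each $x\in M$ there is a least $e$ supporting such a name for $x$, and the map $x\mapsto\supp(x)=\{a_n:n\in e\}$ is definable in $M$ from parameters~\cite[Section 5.5]{Jec}.
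\end{enumerate}

Suppose we have fixed a name $\dot x$ for $x$, supported by $e$, and $\rho\colon e\to\omega$ is injective. We write $\rho x$ for the value of $\pi\dot x$, where $\pi\in V$ is any permutation extending $\rho$. It depends only on the restriction of $\rho$ to a support of $\dot x$. The following is a form of the usual continuity lemma.

\begin{lemma}\label{lem:move}
Let $e_0\subseteq e$ be finite. Suppose $x_1,\dots,x_k$ have names supported by $e$, and $M\models\varphi(x_1,\dots,x_k)$. Then there are pairwise disjoint infinite sets $W_n\subseteq\omega\setminus e$, for $n\in e\setminus e_0$, such that $M\models\varphi(\rho x_1,\dots,\rho x_k)$ whenever $\rho$ is the identity on $e_0$ and $\rho(n)\in W_n$ for all $n\in e\setminus e_0$.
\end{lemma}

\begin{proof}
Some condition $p$ in the generic filter forces the statement. By the symmetry lemma we may assume that $p$ mentions only the reals indexed by $e$. For each $n$, infinitely many $a_m$ agree with what $p$ says about $a_n$. Choose the $W_n$ among these indices. If $\pi$ extends a map $\rho$ as above, then $\pi p$ lies in the generic filter and forces the required statement.
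\end{proof}

The sets $W_n$ need not belong to $M$. We only use finitely many of their elements at a time.

\section{From permutation groups to models of $\zf$}\label{sec:transfer}

\begin{theorem}\label{thm:transfer}
For every permutation group $G\in V$ there is a model $N$ of $\zf$ such that, for every promise template $(\fa,\fb)$, the principle $K_{(\fa,\fb)}$ holds in $N$ if and only if $G$ is $(\fa,\fb)$-compact in $V$.
\end{theorem}

Let $G$ act on $\Omega$. For a map $f$ from a finite subset of $\Lambda$ to $\Omega$ put
\[\cond f=\{g\circ f:g\in G\}.\]
Let $\mathbb P\in M$ be the set of these orbits, with $\cond f\le\cond k$ if some member of $\cond f$ extends $k$. Let $F$ be $\mathbb P$-generic over $M$, and put $N=M[F]$. This is a model of $\zf$. For each finite subset of $\Lambda$, the filter $F$ contains exactly one condition with that domain.

When arguing outside $M$, we identify a map $f\colon e\to\Omega$, for finite $e\subseteq\omega$, with the map $a_n\mapsto f(n)$. The canonical name of $\cond f$ is supported by $e$, and $\rho\cond f=\cond{f\circ\rho^{-1}}$. The canonical name of $\mathbb P$ has empty support.

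Fix a template $(\fa,\fb)$. We may assume that equality is one of its relations, and we need only consider instances that interpret it as equality. Indeed, factoring an instance by the equivalence relation that this relation generates preserves finite solvability and open stabilisers.

\begin{lemma}
If $G$ is $(\fa,\fb)$-compact, then $K_{(\fa,\fb)}$ holds in $N$.
\end{lemma}

\begin{proof}
Suppose a condition forces that the $\mathbb P$-name $\dot\ii\in M$ denotes a finitely $\fa$-solvable structure. Strengthen it to $\cond\alpha$, where $\alpha\colon e_0\to\Omega$ and $e_0$ supports a Cohen name for $\dot\ii$. Put $H=G_{\ran\alpha}$ and take $E$ from Lemma~\ref{lem:uniform}. Extend $\alpha$ to $\beta\colon e_1\to\Omega$ with $E\subseteq\ran\beta$, and put $H'=G_{\ran\beta}$. It suffices to show that $\cond\beta$ forces $\dot\ii\to\fb$.

Let $X\in M$ be a set of $\mathbb P$-names whose values always cover the domain of $\dot\ii$. For $x\in X$ put $D_x=\supp(x)\cup\{a_n:n\in e_1\}$. Define a structure $\fs\in M$ as follows. Its elements are the pairs $(x,t)$, where $x\in X$ and $t\le\cond\beta$ has domain $D_x$. A tuple $((x_1,t_1),\dots,(x_r,t_r))$ belongs to $R^\fs$ if some common extension of $t_1,\dots,t_r$ forces $(x_1,\dots,x_r)\in R^{\dot\ii}$.

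Suppose $c\colon\fs\to\fb$ is a homomorphism in $M$, and $\cond\beta\in F$. Send the element named by $x$ to $c(x,t)$, where $t\in F$ has domain $D_x$. This is well defined because equality is in the signature, and it is a homomorphism. Since $\ufl$ holds in $M$, it therefore suffices to map each finite substructure $\fs_0$ of $\fs$ to $\fb$. The existence of such a map is absolute, so we may now argue outside $M$.

Let $X_0$ be the finite set of names occurring in $\fs_0$. For $x\in X_0$ let $e_x$ be the index set of $D_x$, and fix a Cohen name for $x$ supported by $e_x$. Choose a witnessing condition for each tuple in each relation of $\fs_0$. After strengthening these conditions, we have a finite set $e$ containing $e_1$ and all $e_x$, and finitely many statements
\begin{equation}\label{eq:forced}
\cond{f_j}\Vdash(x_{j1},\dots,x_{jr_j})\in R_j^{\dot\ii},
\end{equation}
where each $f_j\colon e\to\Omega$ extends $\beta$.

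Treating $X_0$ as a finite set of labels, define an $H$-instance $\fj\in V$. Its elements are the pairs $(x,k)$, where $x\in X_0$ and $k\colon e_x\to\Omega$ extends $\alpha$. The group $H$ acts by composition on $k$. For each $j$ and each $h\in H$, put the tuple
\begin{equation}\label{eq:tuple}
\big((x_{ji},\,h\circ f_j|_{e_{x_{ji}}})\big)_{1\le i\le r_j}
\end{equation}
into $R_j^\fj$.

We claim that $\fj$ is finitely $\fa$-solvable. Apply Lemma~\ref{lem:move} to $e_0\subseteq e$ and the conjunction of the statements \eqref{eq:forced}. Consider finitely many tuples \eqref{eq:tuple}, and let $\Omega_0$ be a finite set containing the ranges of the maps $h\circ f_j$ involved. Pick distinct indices $m(n,w)\in W_n$ for $n\in e\setminus e_0$ and $w\in\Omega_0$. Extend $\alpha$ to a map $f^*$ by setting $f^*(m(n,w))=w$.

If $k\supseteq\alpha$ maps a subset of $e$ to $\Omega_0$, let $\rho_k$ be the identity on $e_0$ and send every other $n$ in the domain of $k$ to $m(n,k(n))$. Then $f^*\circ\rho_k=k$. For $k=h\circ f_j$ we get
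\[\rho_k\cond{f_j}=\cond{f_j\circ\rho_k^{-1}}=\cond{k\circ\rho_k^{-1}}\ge\cond{f^*}.\]
Moreover, $\rho_k\dot\ii=\dot\ii$, and $\rho_kx$ depends only on $k|_{e_x}$. By Lemma~\ref{lem:move}, the condition $\cond{f^*}$ forces that the assignment $(x,k)\mapsto\rho_kx$ sends each of our tuples into the corresponding relation of $\dot\ii$. It also forces that $\dot\ii$ is finitely $\fa$-solvable, since $\cond{f^*}\le\cond\alpha$. This proves the claim.

By the choice of $E$ there is an $H'$-invariant homomorphism $d\colon\fj\to\fb$. For $(x,t)$ in $\fs_0$ write $t=\cond k$ with $k\supseteq\beta$. The map $k$ is unique up to $H'$, so $c(x,t)=d(x,k)$ is well defined. The tuples \eqref{eq:tuple} with $h=1$ show that $c\colon\fs_0\to\fb$ is a homomorphism.
\end{proof}

\begin{lemma}
If $G$ is not $(\fa,\fb)$-compact, then $K_{(\fa,\fb)}$ fails in $N$.
\end{lemma}

\begin{proof}
Let the $H$-instance $\fj\in V$ be a counterexample. Shrinking $H$, we may assume that $H=G_{\ran\alpha}$ for some $\alpha\colon e_0\to\Omega$. We can take $e_0$ disjoint from the domain of any given condition, and then $\cond\alpha$ is compatible with that condition. So it suffices to show that $\cond\alpha$ forces the failure of $K_{(\fa,\fb)}$.

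In $V$ choose representatives $z_i$ of the $H$-orbits of $J$, and finite tuples $w_i$ from $\Omega$ whose stabilisers in $H$ fix $z_i$. Let $f\supseteq\alpha$, and let $\bar a$ be a tuple from the domain of $f$. If $f(\bar a)=hw_i$ for some $h\in H$, put $z_f(i,\bar a)=hz_i$. This does not depend on the choice of $h$.

Assuming $\cond\alpha\in F$, define $\ii\in N$ as follows. Its elements are the pairs $(i,\bar a)$ for which $z_f(i,\bar a)$ is defined for some $f\supseteq\alpha$ with $\cond f\in F$. A tuple belongs to $R^\ii$ if some such $z_f$ maps it into $R^\fj$. On a given domain, $f$ is unique up to $H$. Hence every finite substructure of $\ii$ maps to $\fj$, and $\ii$ is finitely $\fa$-solvable.

Suppose $\cond\beta$ forces that $\dot c$ is a homomorphism $\ii\to\fb$, where $\beta\colon e_1\to\Omega$ extends $\alpha$. We may assume that $e_1$ supports a Cohen name for $\dot c$. Call $(z,b)\in J\times B$ \emph{attained} if there are $f\supseteq\beta$ and $(i,\bar a)$ with
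\[z_f(i,\bar a)=z\qquad\text{and}\qquad\cond f\Vdash\dot c(i,\bar a)=b.\]
Every $z$ occurs in an attained pair: use fresh reals for $\bar a$, and extend $f$ until the value is decided. The set of attained pairs is invariant under $H'=G_{\ran\beta}$.

Let $(z^1,b^1),\dots,(z^r,b^r)$ be attained, with $(z^1,\dots,z^r)\in R^\fj$. By Lemma~\ref{lem:move} we can choose witnesses $f_1,\dots,f_r$ whose domains pairwise meet only in $e_1$. The condition $\cond{f_1\cup\dots\cup f_r}$ then shows that $(b^1,\dots,b^r)\in R^\fb$. This applies also to equality, so the attained pairs form an $H'$-invariant homomorphism $\fj\to\fb$. Thus every finite substructure of the quotient $\fj/H'$ maps to $\fb$. By compactness in $V$, there is an $H'$-invariant homomorphism $\fj\to\fb$ in $V$, a contradiction.
\end{proof}

The two lemmas prove Theorem~\ref{thm:transfer}.

\section{Weakening compactness without changing complexity}\label{sec:flat}

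The templates of this section ask for a total preorder of the variables, together with a solution below each variable. On a finite instance this includes a full solution, because some variable is greatest. On an infinite instance the partial solutions need not fit together.

\begin{definition}
Let $P$ and $T$ be new relation symbols. For a structure $\ii$, let $\ii^{[2]}$ have domain $I^2$ and relations
\begin{align*}
R&=\{((z,x_1),\dots,(z,x_r)):z\in I,\ (x_1,\dots,x_r)\in R^\ii\}\quad\text{for each old symbol $R$},\\
P&=\{((x,y),(y,x)):x,y\in I\},\\
T&=\{((x,y),(y,z),(x,z)):x,y,z\in I\}.
\end{align*}
For a structure $\fd$, let $\fd^\bot$ have domain $D\cup\{\bot\}$. Its relation $R$ consists of $R^\fd$ and all tuples with an entry $\bot$. Its relation $P$ consists of all pairs except $(\bot,\bot)$. Its relation $T$ consists of all triples outside $D\times D\times\{\bot\}$. For a promise template $(\fc,\fd)$ put
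\[(\fc,\fd)^\flat=(\fc^{[2]},\fd^\bot).\]
\end{definition}

If $\varphi\colon\fc\to\fd$ is a homomorphism, then $(z,x)\mapsto\varphi(x)$ is a homomorphism $\fc^{[2]}\to\fd^\bot$. So $(\fc,\fd)^\flat$ is a promise template.

Given a map $h\colon I^2\to D\cup\{\bot\}$, write $x\preceq z$ if $h(z,x)\ne\bot$. Then $h$ is a homomorphism $\ii^{[2]}\to\fd^\bot$ exactly when $\preceq$ is a total preorder and each $h(z,\cdot)$ is a homomorphism from the substructure on $\{x:x\preceq z\}$ to $\fd$.

\begin{lemma}\label{lem:logspace}
The PCSPs of $(\fc,\fd)$ and $(\fc,\fd)^\flat$ are log-space equivalent.
\end{lemma}

\begin{proof}
In one direction send $\ii$ to $\ii^{[2]}$. If $\ii\to\fc$, then $\ii^{[2]}\to\fc^{[2]}$. If $h\colon\ii^{[2]}\to\fd^\bot$ and $I$ is finite and nonempty, then $\preceq$ has a greatest element $z$, and $h(z,\cdot)$ maps $\ii$ to $\fd$.

In the other direction forget $P$ and $T$. The second coordinate of a homomorphism to $\fc^{[2]}$ maps the reduct to $\fc$. A homomorphism from the reduct to $\fd$ is also a homomorphism from the original instance to $\fd^\bot$.
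\end{proof}

\begin{definition}
Let a group $H$ act on $\fj$ by automorphisms. We call $\fj$ \emph{$\fc$-layered} if it has an $H$-invariant total preorder $\preceq$ such that, for each $z$, the substructure on $\{x:x\preceq z\}$ has a $\stab(z)$-invariant homomorphism to $\fc$.
\end{definition}

\begin{lemma}\label{lem:layer}
Let $(\fc,\fd)$ be a promise template.
\begin{enumerate}[(1)]
\item If $\fj$ is $\fc$-layered by $\preceq$, there is an $H$-invariant homomorphism $\fj^{[2]}\to\fd^\bot$ whose associated preorder is $\preceq$.
\item If every finitely $\fc$-solvable $H$-instance is $\fc$-layered, then every finitely $\fc^{[2]}$-solvable $H$-instance has an $H$-invariant homomorphism to $\fd^\bot$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For one $z$ in each orbit choose a $\stab(z)$-invariant homomorphism $c_z$ from $\{x:x\preceq z\}$ to $\fd$. Put $c_{gz}(gx)=c_z(x)$ for $g\in H$. This is well defined by invariance. Now send $(z,x)$ to $c_z(x)$ if $x\preceq z$, and to $\bot$ otherwise.

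(2) Let $\ii$ be such an instance. The set $X$ of homomorphisms $\ii\to\fc^{[2]}$ is nonempty, and $H$ acts on it. Each $v\in I$ gives two functions $v_1,v_2\colon X\to C$, defined by $f(v)=(v_1(f),v_2(f))$. Let $\fj$ consist of all these functions, with the relations of $\fc$ interpreted pointwise. Since $gv_i=(gv)_i$, this is an $H$-instance. Evaluation at any point of $X$ maps it to $\fc$. The map $v\mapsto(v_1,v_2)$ is an equivariant homomorphism $\ii\to\fj^{[2]}$, and we apply (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Take $(H_2,H_2)^\flat$. Its PCSP is $\np$-hard by Lemma~\ref{lem:logspace}. Let $G$ be the additive group of 2-adic integers, acting by translation on the disjoint union $\Omega$ of the groups $\mathbb Z/2^n$, $n\ge1$. Its open subgroups are the groups $2^mG$, and they form a chain.

On an $H$-instance put $x\preceq z$ if $\stab(z)\le\stab(x)$. This is an invariant total preorder, and $\stab(z)$ acts trivially below $z$. So every finitely $H_2$-solvable $H$-instance is $H_2$-layered. By Lemma~\ref{lem:layer}, $G$ is $(H_2,H_2)^\flat$-compact.

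Now join each $x\in\mathbb Z/2^n$ to $x+2^{n-1}$. This is a $G$-invariant perfect matching on $\Omega$, and every open subgroup swaps the ends of some edge. So $G$ is not $(K_2,K_2)$-compact. Since $K_{K_2}$ is equivalent to $\ac(2)$ (see~\cite{LSSTZ}), Theorem~\ref{thm:transfer} gives the required model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyc}]
Put $\fa=H_2^{[2]}$. Obtain $\fb$ from $H_2^\bot$ by removing all triples $(\bot,\bot,b)$ from $T$. Homomorphisms $\ii^{[2]}\to\fb$ are then those homomorphisms to $H_2^\bot$ whose preorder has at most two classes. In particular $\fa\to\fb$.

Work in $\zf+K_{(\fa,\fb)}$, and let $\ii$ be nonempty and finitely $H_2$-solvable. Then $\ii^{[2]}$ is finitely $\fa$-solvable, so it maps to $\fb$. The resulting preorder has a greatest element, so $\ii\to H_2$. Thus $K_{H_2}$ holds, and so does $\ufl$.

For a prime $p$, let $\mathbb Z/p$ act on $H_2^p$ by cyclic shifts. Put the constant tuples in a lower class and all other tuples in an upper class. Constant tuples are fixed and the others have trivial stabilisers, so $H_2^p$ is $H_2$-layered. Since $\fa^p\cong(H_2^p)^{[2]}$, Lemma~\ref{lem:layer}(1) gives a cyclic polymorphism of arity $p$.
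\end{proof}

\section{A model with all tractable CSP principles}\label{sec:model}

To prove Theorem~\ref{thm:main} we let a group rotate cycles of growing prime lengths, as in~\cite{KTV}. The new ingredient is that the cycles are linearly ordered, and each cycle marks a point on every earlier one. Fixing a cycle then selects a point on all earlier cycles, which will make every solvable instance layered.

\subsection{The group}

Consider finite structures $(S,<,p,c)$ in which $<$ is a linear order, $p$ is a nondecreasing map from $S$ to the odd primes, and $c(s,t)\in\mathbb Z/p(s)$ for all $s<t$. We code $p$ and $c$ by countably many unary and binary relations. Since the values of $c$ are unconstrained, these structures form a Fra\"iss\'e class. Let $\fl=(L,<,p,c)$ be its limit. It has the \emph{extension property}: over any finite subset of $L$ we can find a new point with any prescribed position, any prime compatible with that position, and any values of $c$.

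The class is Ramsey. Given two members $\mathfrak X,\mathfrak Y$, take a Ramsey witness among all ordered structures in the finite signature they use. Delete the points and tuples that lie in no copy of $\mathfrak Y$. Sort the points by their primes, keeping the order among points with equal primes, and fill in the missing values of $c$ arbitrarily. All copies of $\mathfrak Y$ survive, so the result is a Ramsey witness in the class.

Let $\Omega=\{(s,i):s\in L,\ i\in\mathbb Z/p(s)\}$. The points with first coordinate $s$ form the \emph{fibre} over $s$. A \emph{switching} on $S\subseteq L$ is a map
\[g(s,i)=(\bar gs,\ i+\delta_g(s))\qquad(s\in S),\]
where $\bar g\colon S\to L$ preserves $<$ and $p$, and
\begin{equation}\label{eq:switch}
c(\bar gs,\bar gt)=c(s,t)+\delta_g(s)\qquad\text{for all $s<t$ in $S$}.
\end{equation}
Let $G$ be the group of bijective switchings on $L$. Those with $\delta_g=0$ form a copy of $\operatorname{Aut}(\fl)$.

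\begin{lemma}\label{lem:extend}
Every switching on a finite set extends to an element of $G$.
\end{lemma}

\begin{proof}
To add a point $t$ to the domain, put $\delta_g(t)=0$. Equation~\eqref{eq:switch} prescribes the values of $c$ between $\bar gt$ and the old image points, and the extension property supplies such a point. The inverse of a switching is a switching, so a back-and-forth argument applies.
\end{proof}

For finite $S\subseteq L$ let $G(S)$ be the pointwise stabiliser of the fibres over $S$. These groups are open, and every open subgroup contains one of them. To check compactness of $G$, it is therefore enough to consider $H=G(U)$ for a sufficiently large finite set $U\neq\emptyset$. Fix such an $H$ and an $H$-instance $\fj$. A finite set $S\supseteq U$ \emph{supports} $z\in J$ if $G(S)$ fixes $z$.

\begin{lemma}\label{lem:support}
Every $z\in J$ has a least support $S(z)$. We have $S(gz)=\bar gS(z)$ for $g\in H$. If $g\in\stab(z)$, then $\bar g$ fixes $S(z)$ pointwise, and $\delta_g$ vanishes on $S(z)$ except possibly at its maximum.
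\end{lemma}

\begin{proof}
Let $S$ and $S'$ support $z$, and let $s\in S\setminus S'$. We show that $S_0=S\setminus\{s\}$ supports $z$. Repeating this shows that $S\cap S'$ is a support, which gives the first assertion.

Let $O$ be the $G(S_0)$-orbit of $(s,0)$. The stabiliser of $(s,0)$ in $G(S_0)$ is $G(S)$. So $\theta(g(s,0))=gz$ defines a $G(S_0)$-equivariant map $\theta\colon O\to J$, and we must show that it is constant. Choose $s'>s$ with the same quantifier-free type as $s$ over $S_0\cup S'$. By Lemma~\ref{lem:extend}, an element of $G(S_0\cup S')$ sends $(s,0)$ to $(s',0)$. It fixes $z$, so $\theta(s,0)=\theta(s',0)$.

Let $(t_1,i_1),(t_2,i_2)\in O$ with $t_1\ne t_2$. Choose $t>t_1,t_2$ with the same quantifier-free type as $s$ over $S_0$, and with
\[c(t_j,t)=c(s,s')+i_j\qquad(j=1,2).\]
For each $j$, Lemma~\ref{lem:extend} gives an element of $G(S_0)$ sending $(s,0)$ to $(t_j,i_j)$ and $(s',0)$ to $(t,0)$. Hence $\theta(t_1,i_1)=\theta(t,0)=\theta(t_2,i_2)$. As $O$ meets more than one fibre, $\theta$ is constant.

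The formula for $S(gz)$ follows by conjugation. If $gz=z$, then $\bar g$ permutes the finite linear order $S(z)$, and so fixes it pointwise. The last assertion follows from \eqref{eq:switch} with $t=\max S(z)$.
\end{proof}

A \emph{section} over a set $S\supseteq U$ is a function $\tau$ on $S$ with $\tau(s)\in\mathbb Z/p(s)$ that vanishes on $U$. The group $H$ acts on sections by $(g\tau)(\bar gs)=\tau(s)+\delta_g(s)$. The next lemma says that a section is all one needs to solve an instance.

\begin{lemma}\label{lem:canon}
Let $\fa$ be finite and let $\fj$ be finitely $\fa$-solvable. There are values $a(z,\tau)\in A$, for $z\in J$ and sections $\tau$ over $S(z)$, with the following properties.
\begin{enumerate}[(1)]
\item $a(gz,g\tau)=a(z,\tau)$ for all $g\in H$.
\item For every section $\tau$ over a set $S$, the map $z\mapsto a(z,\tau|_{S(z)})$ is a homomorphism from the substructure on $\{z:S(z)\subseteq S\}$ to $\fa$.
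\end{enumerate}
\end{lemma}

\begin{proof}
The group $H^*=\operatorname{Aut}(\fl)_U\le H$ acts on the nonempty compact space of homomorphisms $\fj\to\fa$. The action is continuous because stabilisers are open. By Theorem~\ref{thm:kpt} there is an $H^*$-invariant homomorphism $a^*$.

Every section $\tau$ over a finite set $S$ is sent to a zero section by some $g\in H$. Indeed, replacing $c(s,t)$ by $c(s,t)-\tau(s)$ gives a structure on $S$ that agrees with $\fl$ on $U$. Embed it in $\fl$ by a map $\bar g$ fixing $U$, put $\delta_g=-\tau$, and apply Lemma~\ref{lem:extend}.

Define $a(z,\tau)=a^*(gz)$, where $g\in H$ and $g\tau=0$. Suppose also $g'\tau=0$. Then $\delta_{g'g^{-1}}$ vanishes on $S(gz)$. By the homogeneity of $\fl$, the element $g'g^{-1}$ agrees with some $k\in H^*$ on the fibres over $S(gz)$. Hence $g'z=kgz$, and $a$ is well defined. Item (1) follows at once. For (2), given a tuple in a relation, use a single $g$ that sends $\tau$ to zero on the union of the supports of its entries.
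\end{proof}

We write $a(z,\tau)$ for $a(z,\tau|_{S(z)})$ when $\tau$ has a larger domain. For $t\ge\max U$, define a section $\tau_t$ over $\{s:s\le t\}$ by
\[\tau_t(s)=\begin{cases}0&\text{if }s\in U\cup\{t\},\\ c(s,t)&\text{otherwise.}\end{cases}\]
If $g\in H$ and $\bar gt=t$, then \eqref{eq:switch} shows that $g\tau_t$ agrees with $\tau_t$ below $t$. Its value at $t$ is $\delta_g(t)$.

\subsection{The proof of Theorem~\ref{thm:main}}

We use the model that Theorem~\ref{thm:transfer} attaches to $G$, so each assertion becomes a statement about $G$.

\smallskip
\emph{The ultrafilter lemma fails.} Join $(s,i)$ to $(s,i+1)$ for all $s$ and $i$. This graph on $\Omega$ is a $G$-instance and a disjoint union of cycles, so it is 3-colourable. Given $U$, take $t>\max U$. Fixing the fibres over $U$ and adding $1$ on the fibre over $t$ is a switching. By Lemma~\ref{lem:extend}, no proper colouring is $G(U)$-invariant. Thus $K_{K_3}$ fails.

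\smallskip
\emph{Item (1).} By Lemma~\ref{lem:layer} it suffices to show that every finitely $\fc$-solvable $H$-instance $\fj$ is $\fc$-layered. For $z\in J$ let $t(z)=\max S(z)$. The group $\stab(z)$ acts by translations on the fibre over $t(z)$. This fibre has prime size, so the action is transitive or trivial. Put $\varepsilon(z)=0$ in the first case and $\varepsilon(z)=1$ in the second. Compare elements by the lexicographic order of the pairs $(t(z),\varepsilon(z))$. This is an $H$-invariant total preorder $\preceq$.

Fix $z$, put $t=t(z)$, and take $a$ from Lemma~\ref{lem:canon} for $\fc$. The map $x\mapsto a(x,\tau_t)$ is a homomorphism from $\{x:x\preceq z\}$ to $\fc$. For $g\in\stab(z)$ we have $a(gx,\tau_t)=a(x,g^{-1}\tau_t)$. So we must check that
\begin{equation}\label{eq:inv}
a(x,g^{-1}\tau_t)=a(x,\tau_t)\qquad\text{for all }x\preceq z.
\end{equation}
The two sections agree below $t$. If $\varepsilon(z)=1$ they also agree at $t$, and if $t(x)<t$ their values at $t$ are irrelevant. In the remaining case $t(x)=t$ and $\varepsilon(x)=\varepsilon(z)=0$. Then some $k\in\stab(x)$ acts on the fibre over $t$ as $g^{-1}$ does. By Lemma~\ref{lem:support}, the sections $k\tau_t$ and $g^{-1}\tau_t$ agree on $S(x)$. Since $a(x,k\tau_t)=a(kx,k\tau_t)=a(x,\tau_t)$, equation \eqref{eq:inv} follows.

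\smallskip
\emph{Item (2).} We average with cyclic polymorphisms, as in~\cite{KTV}. We may assume that $\fe$ is a core. Let $\fj$ be a finitely $\fe$-solvable $H$-instance, with $U$ so large that $u=\max U$ satisfies $p(u)>|E|$. For each prime $q\ge p(u)$ fix an idempotent cyclic polymorphism $f_q$ of arity $q$, by Theorem~\ref{thm:bk}. Take $a$ from Lemma~\ref{lem:canon} for $\fe$.

Let $z\in J$, and let $s_1<\dots<s_k$ be points above $u$ that include all points of $S(z)$ above $u$. On sections $\tau$ extending $\tau_u$, the value $a(z,\tau)$ is a function $\phi_k$ of $(\tau(s_1),\dots,\tau(s_k))$. Eliminate the variables from the last to the first by
\[\phi_{j-1}(\bar y)=f_{p(s_j)}\big(\phi_j(\bar y,0),\phi_j(\bar y,1),\dots,\phi_j(\bar y,p(s_j)-1)\big),\]
and let $b(z)$ be the constant $\phi_0$.

By idempotence, adding points outside $S(z)$ to the list does not change $b(z)$. We can therefore use one list for all entries of a tuple. Since the $f_q$ are polymorphisms, Lemma~\ref{lem:canon}(2) shows that $b\colon\fj\to\fe$ is a homomorphism. An element $g\in H$ fixes $\tau_u$ and preserves $<$ and $p$. By Lemma~\ref{lem:canon}(1), the function $\phi_k$ for $gz$ and the list $\bar gs_1,\dots,\bar gs_k$ differs from the one for $z$ by a translation in each variable. The $f_q$ are cyclic, so $b(gz)=b(z)$.

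\smallskip
\emph{Item (3).} Let $\fj$ be a finitely $\fa$-solvable $H$-instance, and take $a$ from Lemma~\ref{lem:canon}. Let $f_n$ be a symmetric polymorphism of $(\fa,\fb)$ of arity $n!$. Let $m_z$ be the number of sections over $S(z)$. For $n\ge m_z$, list the value $a(z,\tau)$ exactly $n!/m_z$ times for each such section $\tau$, and let $b_n(z)$ be the value of $f_n$ on this list.

Each partial map $b_n$ is $H$-invariant. Consider a tuple in a relation of $\fj$. If $n$ is at least the number of sections over the union of the supports of its entries, then $b_n$ preserves the tuple, by Lemma~\ref{lem:canon}(2) and symmetry. The pointwise limit of the $b_n$ along a nonprincipal ultrafilter on $\omega$, taken in $V$, is an $H$-invariant homomorphism to $\fb$.\qed

\section{Undecidability}\label{sec:undec}

A \emph{tile set} is a finite nonempty set $\Theta$ with two binary relations, which list the pairs allowed to be horizontal and vertical neighbours. We use the following theorem of Gurevich and Koryakov.

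\begin{theorem}[\cite{GK}]\label{thm:gk}
No decidable set contains all tile sets that fail to tile some finite square and excludes all tile sets that tile the plane periodically.
\end{theorem}

Given $\Theta$, consider binary relations $\approx$, $\lhd$ and $Q_a$, for $a\in\Theta$, on a Boolean algebra. Think of $x\approx y$ as saying that $x$ and $y$ have positive measure at the same dyadic scale, and of $x\lhd y$ as saying that $y$ is one scale smaller. We impose the following axioms, for all $x,y,z,w$.
\begin{enumerate}[label=(A\arabic*)]
\item $1\approx1$. If $x\lhd y$, then $y\approx y$.
\item If $x\approx y$, then $x\approx y'$ or $x\lhd y'$ for some $y'\in\{y\wedge z,\ y\wedge\neg z\}$.
\item The relations $x\approx x\wedge y\wedge z$ and $x\approx x\wedge w\wedge\neg z$ do not both hold.
\item If $x\approx x$ and $y\approx y$, then $Q_a(x,y)$ for some $a\in\Theta$.
\item If $x\lhd z$, $Q_a(x,y)$ and $Q_b(z,y)$, then $(a,b)$ is an allowed horizontal pair. If $y\lhd z$, $Q_a(x,y)$ and $Q_b(x,z)$, then $(a,b)$ is an allowed vertical pair.
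\end{enumerate}

We turn these axioms into a template. Passing to tuples to obtain finite templates is a known device; see Mottet~\cite{Mot}. Let $\mathbb F$ be the finite free Boolean algebra on $x,y,z,w$. For a Boolean algebra $\mathbb B$, let $\ii(\mathbb B)$ have domain $\mathbb B^2$ and a single relation, with coordinates indexed by $\mathbb F^2$. The relation consists of the tuples
\[\big((\eta(s),\eta(t))\big)_{(s,t)\in\mathbb F^2},\qquad\text{for all homomorphisms }\eta\colon\mathbb F\to\mathbb B.\]
Put $\fa_0=\ii(\mathbf2)$, where $\mathbf 2$ is the two-element algebra. The elements of $\fb_\Theta$ are the sets of symbols from $\{\approx,\lhd\}\cup\{Q_a:a\in\Theta\}$. A tuple $(b_{s,t})$ interprets these symbols on $\mathbb F$: a symbol holds of $(s,t)$ if it belongs to $b_{s,t}$. The tuple is in the relation of $\fb_\Theta$ if (A1)--(A5) hold at the generators $x,y,z,w$.

Thus homomorphisms $\ii(\mathbb B)\to\fb_\Theta$ are exactly the interpretations on $\mathbb B$ that satisfy the axioms. On $\mathbf2$ we may declare only $1\approx1$ and $Q_a(1,1)$, for one tile $a$. Hence $(\fa_0,\fb_\Theta)$ is a promise template, and it is computable from $\Theta$.

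\begin{lemma}\label{lem:tiles}
If $\Theta$ tiles the plane, then $(\fa_0,\fb_\Theta)$ has symmetric polymorphisms of all arities.
\end{lemma}

\begin{proof}
We have $\fa_0^n\cong\ii(\mathbf2^n)$. Let $\mu$ be the uniform probability measure on the algebra $\mathbf2^n$. For $x\neq0$ define $\ell(x)\in\omega$ by $2^{-\ell(x)-1}<\mu(x)\le2^{-\ell(x)}$. No relation will involve $0$. For nonzero $x,y$, let $x\approx y$ mean $\ell(y)=\ell(x)$, and let $x\lhd y$ mean $\ell(y)=\ell(x)+1$. Let $Q_a(x,y)$ mean that a fixed tiling has the tile $a$ at $(\ell(x),\ell(y))$.

Axiom (A2) holds because one of the two parts of $y$ has at least half its measure. Axiom (A3) holds because two disjoint elements of level $\ell(x)$ have total measure greater than $\mu(x)$. The other axioms are immediate. The interpretation is invariant under permutations of the coordinates.
\end{proof}

\begin{lemma}[$\zf$]\label{lem:notiles}
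If $\Theta$ fails to tile some finite square, then $K_{(\fa_0,\fb_\Theta)}$ implies $\ufl$.
\end{lemma}

\begin{proof}
Let $\mathbb B$ be a nontrivial Boolean algebra. Its finite subalgebras map to $\mathbf2$, so $\ii(\mathbb B)$ is finitely $\fa_0$-solvable. Hence $\mathbb B$ carries relations satisfying the axioms.

There is an $x$ with $x\approx x$ such that $x\lhd y$ holds for no $y$. Otherwise (A1) gives chains $1=x_0\lhd x_1\lhd\dots\lhd x_n$ of every finite length. By (A4) and (A5), the pairs $(x_i,x_j)$ then yield tilings of all finite squares.

Fix such an $x$ and put
\[\mathcal U=\{z\in\mathbb B:x\approx y\text{ for some }y\le x\wedge z\}.\]
This set is upward closed. For each $z$ it contains at least one of $z$ and $\neg z$, by (A2) with $y=x$, and at most one, by (A3). Let $z,z'\in\mathcal U$, and let $y$ witness $z\in\mathcal U$. By (A2), either $x\approx y\wedge z'$ or $x\approx y\wedge\neg z'$. The second alternative would put $\neg z'$ in $\mathcal U$. So the first holds, and $z\wedge z'\in\mathcal U$. Thus $\mathcal U$ is an ultrafilter. Every nontrivial Boolean algebra therefore has an ultrafilter, which gives $\ufl$.
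\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Let $(\fa_1,\fb_1)=(H_2,H_2)^\flat$, in a signature disjoint from that of $\fa_0$. Let $\fa$ have domain $A_0\times A_1$ and the relations of both factors, each constraining only its own coordinate. Define $\fb'_\Theta$ from $\fb_\Theta$ and $\fb_1$ in the same way. A homomorphism to either structure is a pair of homomorphisms from the two reducts. So $\pcsp(\fa,\fb'_\Theta)$ is $\np$-hard, and $K_{(\fa,\fb'_\Theta)}$ is equivalent to the conjunction of $K_{(\fa_0,\fb_\Theta)}$ and $K_{(\fa_1,\fb_1)}$.

If $\Theta$ fails to tile some square, then $\zf$ proves this finite fact. By Lemma~\ref{lem:notiles}, it also proves that $K_{(\fa,\fb'_\Theta)}$ is equivalent to $\ufl$. If $\Theta$ tiles the plane periodically, then $\zf$ proves that it tiles the plane. By Lemma~\ref{lem:tiles} and items (1) and (3) of Theorem~\ref{thm:main}, the principle $K_{(\fa,\fb'_\Theta)}$ is then consistent with $\zf+\neg\ufl$. A decision procedure would therefore contradict Theorem~\ref{thm:gk}.
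\end{proof}

\section{Conclusion and open problems}\label{sec:open}

For promise templates, computational hardness does not give a compactness principle its maximal strength. Our results do not settle the opposite implication, about which Bodor also asks~\cite[Section 6]{Bod}.

\begin{question}
If $K_{(\fa,\fb)}$ implies $\ufl$ over $\zf$, must $\pcsp(\fa,\fb)$ be $\np$-hard?
\end{question}

By Theorem~\ref{thm:transfer}, every separation of compactness principles by a permutation group is a separation over $\zf$. We do not know whether all separations arise in this way.

\begin{question}
If $K_{(\fa,\fb)}$ does not imply $K_{(\fc,\fd)}$ over $\zf$, is it consistent with $\zfc$ that some permutation group is $(\fa,\fb)$-compact but not $(\fc,\fd)$-compact?
\end{question}

\begin{thebibliography}{LSSTZ26}

\bibitem[AH78]{AH} F.~G. Abramson and L.~A. Harrington. Models without indiscernibles. \emph{J. Symbolic Logic} 43 (1978), 572--600.

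\bibitem[BK12]{BK12} L.~Barto and M.~Kozik. Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem. \emph{Log. Methods Comput. Sci.} 8(1) (2012).

\bibitem[BK22]{BK22} L.~Barto and M.~Kozik. Combinatorial gap theorem and reductions between promise CSPs. In \emph{Proc. SODA}, 2022.

\bibitem[Bla11]{Bla} A.~Blass. Partitions and permutation groups. In \emph{Model Theoretic Methods in Finite Combinatorics}, Contemp. Math. 558, 2011, 453--466.

\bibitem[Bod26]{Bod} B.~Bodor. Equivalences of promise compactness principles. arXiv:2604.08365.

\bibitem[BPT13]{BPT} M.~Bodirsky, M.~Pinsker and T.~Tsankov. Decidability of definability. \emph{J. Symbolic Logic} 78 (2013), 1036--1054.

\bibitem[Bul17]{Bul} A.~A. Bulatov. A dichotomy theorem for nonuniform CSPs. In \emph{Proc. FOCS}, 2017.

\bibitem[DO24]{DO} V.~Dalmau and J.~Opr\v sal. Local consistency as a reduction between constraint satisfaction problems. In \emph{Proc. LICS}, 2024.

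\bibitem[GK72]{GK} Yu.~Sh. Gurevich and I.~O. Koryakov. Remarks on Berger's paper on the domino problem. \emph{Siberian Math. J.} 13 (1972), 319--321.

\bibitem[HL71]{HL} J.~D. Halpern and A.~L\'evy. The Boolean prime ideal theorem does not imply the axiom of choice. In \emph{Axiomatic Set Theory}, Proc. Sympos. Pure Math. XIII, Part I, 1971, 83--134.

\bibitem[Jec73]{Jec} T.~Jech. \emph{The Axiom of Choice}. North-Holland, 1973.

\bibitem[KPT05]{KPT} A.~S. Kechris, V.~G. Pestov and S.~Todorcevic. Fra\"iss\'e limits, Ramsey theory, and topological dynamics of automorphism groups. \emph{Geom. Funct. Anal.} 15 (2005), 106--189.

\bibitem[KTV23]{KTV} T.~K\'atay, L.~M. T\'oth and Z.~Vidny\'anszky. The CSP dichotomy, the axiom of choice, and cyclic polymorphisms. arXiv:2310.00514.

\bibitem[Lar25]{Lar} A.~Larrauri. Ineffectiveness for search and undecidability of PCSP meta-problems. arXiv:2504.04639.

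\bibitem[L\"au71]{Lau} H.~L\"auchli. Coloring infinite graphs and the Boolean prime ideal theorem. \emph{Israel J. Math.} 9 (1971), 422--429.

\bibitem[LSSTZ26]{LSSTZ} A.~Li, I.~Shah, M.~Snodgrass, R.~Thornton and R.~Zhou. Compactness principles for CSPs and the axiom of choice. arXiv:2609.33873.

\bibitem[Mon83]{Mon} G.~P. Monro. On generic extensions without the axiom of choice. \emph{J. Symbolic Logic} 48 (1983), 39--52.

\bibitem[Mot25]{Mot} A.~Mottet. Algebraic and algorithmic synergies between promise and infinite-domain CSPs. arXiv:2501.13740.

\bibitem[NR77]{NR} J.~Ne\v set\v ril and V.~R\"odl. Partitions of finite relational and set systems. \emph{J. Combin. Theory Ser. A} 22 (1977), 289--312.

\bibitem[Pin72]{Pin} D.~Pincus. Zermelo--Fraenkel consistency results by Fraenkel--Mostowski methods. \emph{J. Symbolic Logic} 37 (1972), 721--743.

\bibitem[RTW17]{RTW} D.~Rorabaugh, C.~Tardif and D.~Wehlau. Logical compactness and constraint satisfaction problems. \emph{Log. Methods Comput. Sci.} 13(1) (2017).

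\bibitem[Tar25]{Tar} C.~Tardif. Constraint satisfaction problems, compactness and non-measurable sets. arXiv:2508.14838.

\bibitem[Zhu20]{Zhu} D.~Zhuk. A proof of the CSP dichotomy conjecture. \emph{J. ACM} 67(5) (2020).

\end{thebibliography}

\end{document}
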